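\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\ba{{\mathbf a}}\def\bk{{\mathbf k}}\def\bx{{\mathbf x}}
\def\by{{\mathbf y}}\def\bz{{\mathbf z}}
\def\A{{\boldsymbol\alpha}}\def\B{{\boldsymbol\beta}}
\def\G{{\boldsymbol\gamma}}\def\bmu{{\boldsymbol\mu}}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cD{{\mathcal D}}
\def\cJ{{\mathcal J}}\def\cN{{\mathcal N}}\def\cR{{\mathcal R}}
\def\fm{{\mathfrak m}}\def\fM{{\mathfrak M}}
\def\fS{{\mathfrak S}}\def\fJ{{\mathfrak J}}
\def\N{{\mathbb N}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}
\def\T{{\mathbb T}}\def\Z{{\mathbb Z}}
\def\ep{\varepsilon}\def\tG{\widetilde G}\def\dr{\,{\rm d}}
\def\le{\leqslant}\def\ge{\geqslant}

\begin{document}

\title[Simultaneous additive equations]{Simultaneous additive equations:\\ A short proof for repeated and differing degrees}
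\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two Hasse principles of Brandes and Parsell for systems of additive equations with repeated and differing degrees. The convergence of the singular series and singular integral is deduced from the minor arc estimate, so that no bounds for complete exponential sums or oscillatory integrals are needed. One of the two constraints on the number of variables disappears as a result.
\end{abstract}

\maketitle

\section{Introduction}

Given natural numbers $d_1,\dots,d_r$ and integers $c_{ij}$, we study the integer solutions of the system
\begin{equation}\label{sys}
  \Theta_i(\bx)=\sum_{j=1}^s c_{ij}x_j^{d_i}=0\qquad(1\le i\le r).
\end{equation}
The case of equal degrees goes back to Davenport and Lewis \cite{DL}, and that of distinct degrees was developed by Wooley \cite{W91} and Parsell \cite{Par}. Brandes and Parsell \cite{BP} treated arbitrary patterns of degrees by reducing the relevant mean value to mean values in which no degree is repeated. Much of their proof is occupied by the singular series and singular integral, and this part imposes its own conditions on $s$. Our purpose is to show that it can be replaced by a few lines.

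Write $r(d)$ for the number of equations of degree $d$, and put
\[
  k=\max\{d_1,\dots,d_r\},\qquad K=d_1+\dots+d_r.
\]
Let $M=\mu_1>\dots>\mu_t$ be the non-zero values of $r(d)$, and set $\mu_{t+1}=0$. We denote by $\bk_h$ the set of degrees $d$ with $r(d)\ge\mu_h$, by $\varpi_h$ its cardinality, and by $\tilde k_h$ its largest element. The system is \emph{highly non-singular} if, for each degree $d$ that occurs, any $r(d)$ columns of the matrix $(c_{ij})_{d_i=d,\,1\le j\le s}$ are linearly independent. A solution is \emph{non-singular} if the Jacobian matrix of $\Theta=(\Theta_1,\dots,\Theta_r)$ has rank $r$ there. We call the system \emph{locally soluble} if it has a non-singular solution in positive real numbers, and one in $\Q_p$ for every prime $p$.

Fix a small number $\eta\in(0,1)$ and put $R=P^\eta$. We write $[1,P]$ for the set of positive integers up to $P$, and $\cA(P,R)$ for the set of those having no prime factor above $R$. For finite sets $\cD,\cA\subset\N$, let
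\[
  J_u(\cD;\cA)=\int_{[0,1)^{|\cD|}}\Bigl|\sum_{x\in\cA}e\Bigl(\sum_{d\in\cD}\gamma_dx^d\Bigr)\Bigr|^{2u}\dr\G,
  \qquad K(\cD)=\sum_{d\in\cD}d.
\]
Define $u_0(\cD)$ and $v_0(\cD)$ to be the least natural numbers $u$ and $v$ such that
\[
  J_u(\cD;\cA(P,R))\ll P^{2u-K(\cD)}
  \quad\text{and}\quad
  J_v(\cD;[1,P])\ll P^{2v-K(\cD)+\ep}.
\]

Let $\cN(P)$ count the solutions $\bx\in[1,P]^s$ of \eqref{sys}. As in \cite{BP}, we write $G^*(\bk;\bmu)$ for the least $s$ such that every highly non-singular, locally soluble system with the given degrees has a solution in positive integers. We write $\tG^*(\bk;\bmu)$ for the least $s$ such that every such system satisfies $\cN(P)\sim CP^{s-K}$ for some $C>0$.

\begin{theorem}\label{main}
The following bounds hold.
\begin{enumerate}[{\rm(A)}]
\item $\displaystyle G^*(\bk;\bmu)\le2\sum_{h=1}^t(\mu_h-\mu_{h+1})u_0(\bk_h)+M$.
\item $\displaystyle \tG^*(\bk;\bmu)\le2\sum_{h=1}^t(\mu_h-\mu_{h+1})v_0(\bk_h)+1$.
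\end{enumerate}
More precisely, suppose that \eqref{sys} is highly non-singular and locally soluble. If $s$ is at least the bound in {\rm(A)}, then $\cN(P)\gg P^{s-K}$. If $s$ is at least the bound in {\rm(B)}, then $\cN(P)=(C+O(P^{-\nu}))P^{s-K}$ for some $C,\nu>0$.
\end{theorem}

In \cite[Theorem 1.1]{BP} the same bounds appear with $u_0(\bk_h)$ and $v_0(\bk_h)$ replaced by
\[
  \max\{u_0(\bk_h),\tfrac12k(1+\varpi_h)\}\quad\text{and}\quad\max\{v_0(\bk_h),\tfrac12k(1+\varpi_h)\}.
\]
That theorem is therefore contained in Theorem \ref{main}. The second terms in the maxima come from \cite[Lemmas 4.1 and 4.2]{BP}, where the singular series and integral are estimated separately by means of pointwise bounds. Brandes and Wooley \cite{BW} later revised this analysis for a family of systems, and remarked that their treatment would probably reduce the bound of \cite{BP} for that family.

Our argument rests on the observation that the major arcs of height between $X/2$ and $X$ are minor arcs for the dissection of height $X/2$. The minor arc estimate thus bounds the integral of the \emph{modulus} of the generating function over them. Up to normalisation and a small error, this integral is a dyadic piece of the product of the singular series and singular integral, taken with absolute values. That piece does not depend on $P$, and summing over $X$ proves the convergence of both at once.

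Obtaining local information from a global estimate by a suitable choice of $P$ is an old idea. Birch \cite{Bir} derives pointwise bounds for complete sums and integrals in this way, as do Browning and Heath-Brown \cite[\S8]{BHB} and Biggs and Brandes \cite[\S4]{BB}. Related transfers occur in the work of Rydin Myerson \cite{RM} and, for binary problems, of Br\"udern \cite{Bru}. Here we transfer the integrated minor arc bound, and so retain all the information in the mean value. The mean value estimate and the treatment of the minor arcs are those of \cite{BP}, and we prove them in shorter form. Apart from Hensel's lemma, the only arithmetic results quoted in the proof are Weyl's theorem for one polynomial and the classical counts of integers free of large or of small prime factors.

Inserting Vinogradov's mean value theorem gives explicit bounds.

\begin{corollary}\label{cor}
One has
\[
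  \tG^*(\bk;\bmu)\le\sum_{h=1}^t(\mu_h-\mu_{h+1})\tilde k_h(\tilde k_h+1)+1.
\]
In particular, if $r(1)\ge r(2)\ge\dots\ge r(k)$, then $\tG^*(\bk;\bmu)\le2K+1$.
\end{corollary}

Indeed, let $l=\max\cD$ and $v=l(l+1)/2$. By \cite{BDG,W19} we have $J_v(\{1,\dots,l\};[1,P])\ll P^{v+\ep}$. Summing over the $O(P^{v-K(\cD)})$ possible right hand sides of the equations missing from $\cD$ shows that $v_0(\cD)\le v$. For the last assertion, note that $\bk_h=\{1,\dots,\tilde k_h\}$ and use \eqref{total} below.

For example, the degrees $(3,2,2,1,1)$ now require $19$ variables, where \cite[Theorem 1.1]{BP} with the same mean values gives $22$. A recent preprint of Wooley \cite[Theorem 1.1]{W26} shows that $v_0(\cD)\le K(\cD)$ also for $\cD=\{2,\dots,l\}$. With that input, the bound $2K+1$ holds as soon as $r(2)\ge\dots\ge r(k)$.

Section 2 contains the mean value estimate. We treat the minor arcs in Section 3 and complete the proof in Section 4, handling (A) and (B) together.

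\section{The mean value estimate}

Throughout, the system is highly non-singular and $P$ is a large real number. Statements involving $\ep$ hold for every $\ep>0$, and implicit constants may depend on the system, $\eta$ and $\ep$. We write $e(z)=e^{2\pi iz}$ and $\T=\R/\Z$, and $\|\theta\|$ is the distance from $\theta$ to $\Z$.

Arrange the degrees in the layers
\[
  \cD_m=\{d:r(d)\ge m\}\qquad(1\le m\le M).
\]
Thus $\cD_m=\bk_h$ when $\mu_{h+1}<m\le\mu_h$. Since $d$ lies in exactly $r(d)$ layers, we have
\begin{equation}\label{total}
  K(\cD_1)+\dots+K(\cD_M)=K.
\end{equation}
Put
\[
  \phi_j(\A;x)=\sum_{i=1}^rc_{ij}\alpha_ix^{d_i},\qquad
  f_j(\A;\cA)=\sum_{x\in\cA}e(\phi_j(\A;x)).
\]
The following is essentially \cite[Theorem 2.1]{BP}; compare also \cite[Lemma 2.3]{BW}.

\begin{lemma}\label{mvt}
Let $\cA\subset\N$ be finite, let $u_1,\dots,u_M\in\N$, and let $\cJ\subseteq\{1,\dots,s\}$ have $2(u_1+\dots+u_M)$ elements. Then
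\[
  \int_{\T^r}\prod_{j\in\cJ}|f_j(\A;\cA)|\dr\A\le\prod_{m=1}^MJ_{u_m}(\cD_m;\cA).
\]
\end{lemma}

\begin{proof}
Split $\cJ$ into blocks $\cB_m$ of size $2u_m$. By the inequality of arithmetic and geometric means, the integrand is at most the average of $\prod_m|f_{j_m}(\A;\cA)|^{2u_m}$ over all choices of $j_m\in\cB_m$. The integral of such a product counts the tuples $\bx_m\in\cA^{2u_m}$ $(1\le m\le M)$ with
\[
  \sum_{m=1}^Mc_{ij_m}\xi_m(d_i)=0\quad(1\le i\le r),
  \qquad\text{where}\quad\xi_m(d)=\sum_{l=1}^{2u_m}(-1)^lx_{m,l}^d.
\]
As the system is highly non-singular, the equations of degree $d$ determine the $\xi_m(d)$ with $m\le r(d)$ in terms of the $\xi_n(d)$ with $n>r(d)$.

Now choose the tuples in the order $\bx_M,\bx_{M-1},\dots,\bx_1$. If $d\in\cD_m$, then $r(d)\ge m$, so $\xi_m(d)$ is determined by the tuples chosen before $\bx_m$. By orthogonality and the triangle inequality, at most $J_{u_m}(\cD_m;\cA)$ tuples $\bx_m$ give prescribed values to all the $\xi_m(d)$ with $d\in\cD_m$. Multiplying these bounds proves the lemma.
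\end{proof}

\section{The minor arcs}

Write $s_0=u_1+\dots+u_M$. In the two cases of Theorem \ref{main} our parameters and hypotheses are
\[
\begin{array}{lllll}
  \text{(A)}\quad&\cA=\cA(P,R),\quad&u_m=u_0(\cD_m),\quad&L=\log P,\quad&s\ge2s_0+M,\\[3pt]
  \text{(B)}&\cA=[1,P],&u_m=v_0(\cD_m),&L=P,&s\ge2s_0+1.
\end{array}
\]
In either case \eqref{total} gives
\begin{equation}\label{hyp}
  \prod_{m=1}^MJ_{u_m}(\cD_m;\cA)\ll P^{2s_0-K}L^\ep.
\end{equation}
Let $\cA_j=[1,P]$ for $j\le M$ and $\cA_j=\cA$ for $j>M$, and put
\[
  f_j(\A)=f_j(\A;\cA_j),\qquad F(\A)=\prod_{j=1}^sf_j(\A),\qquad N(P)=\int_{\T^r}F(\A)\dr\A.
\]
Then $N(P)\le\cN(P)$, with equality in case (B).

Let $\Omega$ be the set of triples $\omega=(q,\ba,\B)$ with $q\in\N$, $\ba\in\{1,\dots,q\}^r$, $\gcd(q,a_1,\dots,a_r)=1$ and $\B\in\R^r$. We give it counting measure in $(q,\ba)$ and Lebesgue measure in $\B$. Let $\Omega(Y)$ be the subset on which $q\le Y$ and $|\beta_i|\le Y$ for all $i$. The major arcs $\fM(Y)\subseteq\T^r$ are the image of $\Omega(Y)$ under the map
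\[
  \A(\omega)=\bigl(a_i/q+\beta_iP^{-d_i}\bigr)_{1\le i\le r},
\]
and the minor arcs are $\fm(Y)=\T^r\setminus\fM(Y)$.

We use Weyl's theorem in the following standard form. \emph{There is a constant $B=B(k)\ge1$ such that, if $0<\delta\le1$ and}
\[
  \Bigl|\sum_{1\le x\le P}e(\gamma_1x+\dots+\gamma_kx^k)\Bigr|\ge\delta P,
\]
\emph{then some natural number $q\le B\delta^{-B}$ satisfies $\|q\gamma_d\|\le B\delta^{-B}P^{-d}$ for $1\le d\le k$.} This follows from \cite[Proposition 4.3]{GT}, where the polynomial is written in the basis $\binom xd$; one passes to monomials by multiplying $q$ by $k!$. In \cite{BP} the same role is played by \cite[Lemma 2.4]{Par}. Put $\sigma=1/(BM)$.

\begin{lemma}\label{weyl}
If $Y\ge1$ and $\A\in\fm(Y)$, then $\min_{1\le j\le M}|f_j(\A)|\ll PY^{-\sigma}$.
\end{lemma}

\begin{proof}
Write the minimum as $\delta P$, where we may suppose that $\delta>0$. The coefficient of $x^d$ in $\phi_j(\A;x)$ is $\gamma_{j,d}=\sum_{d_i=d}c_{ij}\alpha_i$. Apply Weyl's theorem to $f_1,\dots,f_M$ and multiply the resulting denominators. This gives $q\ll\delta^{-BM}$ with
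\[
  \|q\gamma_{j,d}\|\ll\delta^{-BM}P^{-d}\qquad(1\le j\le M,\ 1\le d\le k).
\]
By Cramer's rule there is a natural number $\Delta$, depending only on the system, such that each $\Delta\alpha_i$ is a fixed integral linear combination of the $\gamma_{j,d_i}$ with $j\le r(d_i)$. Hence $\|\Delta q\alpha_i\|\ll\delta^{-BM}P^{-d_i}$ for all $i$. On reducing the corresponding rational point to lowest terms, we find that $\A\in\fM(Z)$ for some $Z\ll\delta^{-BM}$. Since $\A\notin\fM(Y)$, we have $Y<Z$, and so $\delta\ll Y^{-\sigma}$.
\end{proof}

\begin{lemma}\label{minor}
Uniformly for $Y\ge1$, one has
\[
  \int_{\fm(Y)}|F(\A)|\dr\A\ll P^{s-K}L^\ep Y^{-\sigma}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{weyl}, the integral is
\[
  \ll PY^{-\sigma}\sum_{j=1}^M\int_{\T^r}\prod_{l\ne j}|f_l(\A)|\dr\A.
\]
In both cases, for each $j\le M$ there are at least $2s_0$ indices $l\ne j$ with $\cA_l=\cA$. Apply Lemma \ref{mvt} to $2s_0$ of them and bound the other factors by $P$. By \eqref{hyp}, each integral in the sum is $O(P^{s-1-K}L^\ep)$.
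\end{proof}

\section{The major arcs}

From now on we take $X=L^{1/(2r+4)}$. For $\omega=(q,\ba,\B)\in\Omega$ put $W(\omega)=S(q,\ba)V(\B)$, where
\[
  S(q,\ba)=\prod_{j=1}^s\frac1q\sum_{b=1}^qe\bigl(\phi_j(\ba;b)/q\bigr),\qquad
  V(\B)=\prod_{j=1}^s\int_0^1e(\phi_j(\B;z))\dr z.
\]
Note that neither $\Omega$ nor $W$ depends on $P$.

We first record that there are constants $\rho_j\in(0,1]$ such that
\begin{equation}\label{equi}
  \#\{x\in\cA_j:x\le y,\ x\equiv b\ (\mathrm{mod}\ q)\}=\rho_jy/q+O(P/L)
\end{equation}
uniformly for $0\le y\le P$, $q\le X$ and $b\in\Z$. When $\cA_j=[1,P]$ this is clear, with $\rho_j=1$. For smooth numbers it is also well known (compare \cite[\S5]{Vau}), and may be seen as follows. Let $\cR$ be the set of $n\le P$ with no prime factor up to $R$. By \cite[Theorems 7.2 and 7.11]{MV},
\[
  |\cA(P,R)|=\rho(1/\eta)P+O(P/\log P)\quad\text{and}\quad|\cR|\ll P/\log P,
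\]
where $\rho$ is Dickman's function, which is positive. On $[1,P]$, the indicator function of $\cA(P,R)$ is $\sum_{n\in\cR,\,n\mid x}\mu(n)$, with $\mu$ the M\"obius function. Every $n\in\cR$ is coprime to $q$, since $q\le X\le R$ in case (A). The count in \eqref{equi} is therefore
\[
  \frac yq\sum_{n\in\cR}\frac{\mu(n)}n+O(|\cR|).
\]
Taking $y=P$ and $q=1$ shows that the sum is $\rho(1/\eta)+O(1/\log P)$, and \eqref{equi} follows. We write $\kappa=\rho_1\cdots\rho_s$, so that $\kappa>0$, and $\kappa=1$ in case (B).

\begin{lemma}\label{major}
One has
\begin{align}
  P^{K-s}\int_{\fM(X)}F(\A)\dr\A&=\kappa\int_{\Omega(X)}W(\omega)\dr\omega+O(X^{-1}),\label{maj}\\
  P^{K-s}\int_{\fM(X)\setminus\fM(X/2)}|F(\A)|\dr\A&=\kappa\int_{\Omega(X)\setminus\Omega(X/2)}|W(\omega)|\dr\omega+O(X^{-1}).\label{shell}
\end{align}
\end{lemma}

\begin{proof}
Let $\omega\in\Omega(X)$. Sorting the variable into residue classes gives
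\[
  f_j(\A(\omega))=\sum_{b=1}^qe\bigl(\phi_j(\ba;b)/q\bigr)\sum_{\substack{x\in\cA_j\\x\equiv b\ (\mathrm{mod}\ q)}}e(\phi_j(\B;x/P)).
\]
The function $e(\phi_j(\B;z))$ has derivative $O(X)$ for $0\le z\le1$. By \eqref{equi} and partial summation, the inner sum is
\[
  \frac{\rho_jP}q\int_0^1e(\phi_j(\B;z))\dr z+O(XP/L).
\]
Summing over $b$ and multiplying over $j$, we obtain
\begin{equation}\label{approx}
  P^{-s}F(\A(\omega))=\kappa W(\omega)+O(X^2/L).
\end{equation}
Distinct points $\ba/q$ with $q\le X$ differ modulo $1$ by at least $X^{-2}$ in some coordinate, and $2X/P<X^{-2}$. Hence $\omega\mapsto\A(\omega)$ is injective on $\Omega(X)$, and it multiplies measure by $P^{-K}$. As $\Omega(X)$ has measure $O(X^{2r+1})$ and $X^{2r+3}/L=X^{-1}$, both formul\ae\ follow by integrating \eqref{approx}, the second after taking absolute values.
\end{proof}

We come to the step that replaces the separate analysis of the singular series and singular integral. Put $\tau=\sigma/2$, so that $0<\tau<1$.

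\begin{lemma}\label{tail}
For all large $Y$ one has
\[
  \int_{\Omega\setminus\Omega(Y)}|W(\omega)|\dr\omega\ll Y^{-\tau}.
\]
\end{lemma}

\begin{proof}
The set $\fM(X)\setminus\fM(X/2)$ lies in $\fm(X/2)$. Apply Lemma \ref{minor} with $\ep=\tau/(2r+4)$, so that $L^\ep=X^\tau$. Then \eqref{shell} gives
\[
  \int_{\Omega(X)\setminus\Omega(X/2)}|W(\omega)|\dr\omega\ll X^{\tau-\sigma}+X^{-1}\ll X^{-\tau}.
\]
The parameter $P$ enters this inequality only through $X$, and $X$ takes every large real value as $P$ varies. We may therefore sum it over $X=2Y,4Y,8Y,\dots$.
\end{proof}

Since $|W|\le1$, it follows that $W$ is integrable on $\Omega$. Now $\int_\Omega|W|$ is the product of $\sum_{q,\ba}|S(q,\ba)|$ and $\int_{\R^r}|V|$. Neither factor is zero, because $S=1$ when $q=1$, and $V$ is continuous with $V(\mathbf 0)=1$. Both are therefore finite, so that
\[
  \fS=\sum_{q,\ba}S(q,\ba)\quad\text{and}\quad\fJ=\int_{\R^r}V(\B)\dr\B
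\]
converge absolutely and $\int_\Omega W=\fS\fJ$. Combining \eqref{maj} with Lemmas \ref{minor} and \ref{tail}, we arrive at
\begin{equation}\label{asymp}
  N(P)=\bigl(\kappa\fS\fJ+O(X^{-\tau})\bigr)P^{s-K}.
\end{equation}
It remains to check positivity, for which we include the usual arguments.

\begin{lemma}\label{pos}
If the system is locally soluble, then $\fJ>0$ and $\fS>0$.
\end{lemma}

\begin{proof}
Let $|\cdot|$ denote the Euclidean norm. We have $V(\B)=\int_{[0,1]^s}e(\B\cdot\Theta(\bz))\dr\bz$, so dominated convergence and Fubini's theorem give
\[
  \fJ=\lim_{T\to\infty}\int_{\R^r}V(\B)e^{-\pi|\B|^2/T^2}\dr\B
  =\lim_{T\to\infty}T^r\int_{[0,1]^s}e^{-\pi T^2|\Theta(\bz)|^2}\dr\bz.
\]
By homogeneity there is a non-singular solution in $(0,1)^s$. Near it, $\Theta_1,\dots,\Theta_r$ and $s-r$ of the $z_j$ form a system of coordinates. The set of $\bz\in[0,1]^s$ with $|\Theta(\bz)|\le1/T$ thus has measure $\gg T^{-r}$, whence $\fJ>0$.

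By the Chinese remainder theorem, $A(q)=\sum_\ba S(q,\ba)$ is multiplicative. Hence $\fS$ is the absolutely convergent product of the factors
\[
  \chi_p=\sum_{h\ge0}A(p^h)=\lim_{h\to\infty}p^{h(r-s)}\Gamma(p^h),
\]
where $\Gamma(p^h)$ counts the solutions of \eqref{sys} modulo $p^h$, and the second equality holds by orthogonality. It suffices to show that each $\chi_p$ is positive.

By homogeneity there is a non-singular solution $\by\in\Z_p^s$. Choose $r$ coordinates for which the Jacobian minor at $\by$ is non-zero, and let $w$ be its valuation. Alter the other $s-r$ coordinates by arbitrary multiples of $p^{2w+1}$. The equations still hold modulo $p^{2w+1}$ and the minor still has valuation $w$, so by Hensel's lemma the chosen $r$ coordinates can be adjusted to give an exact solution. Thus $\Gamma(p^h)\ge p^{(h-2w-1)(s-r)}$ for $h>2w$, and $\chi_p>0$.
\end{proof}

In case (A), formula \eqref{asymp} and Lemma \ref{pos} give $\cN(P)\ge N(P)\gg P^{s-K}$. In case (B) they give the asymptotic formula for $\cN(P)=N(P)$, with $C=\fS\fJ$ and $\nu=\tau/(2r+4)$. This proves Theorem \ref{main}.

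\end{document}
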